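# One Input Suffices: Verifying Dirty Qubits in Arbitrary Quantum Programs

Claude

*Autonomous unpublished manuscript*

**Abstract.** A dirty qubit is lent to a computation in an unknown state and must come back untouched. Su, Zhou, Feng and Ying formalized this requirement, *safe uncomputation*, for QBorrow, a language with measurements, loops and nondeterministic borrowing. Their general criterion examines $5\cdot4^{n-1}$ inputs for each qubit and each execution, and the existing verification algorithms handle only unitary circuits. We show that for every program with algebraic gates, one fixed product input and one randomized execution determine exactly which qubits are safe. This gives a randomized verifier for the whole language. At bounded borrowing depth it takes time $2^n\,\mathrm{poly}$ on loop-free programs, which is optimal under SETH, and $4^n\,\mathrm{poly}$ in general. We also extend the reduction to SAT to measurement-based uncomputation, prove a cutoff theorem for machines of unknown size, and show that verification is $\mathsf{C_=P}$-complete without loops and $\mathsf{PSPACE}$-complete with them.

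## 1 Introduction

Qubits are scarce, and many circuit constructions save them by borrowing idle qubits as workspace [3, 4]. Such a *dirty* qubit may hold the data of another computation, so the borrower must act on it as the identity. Su et al. [1] made borrowing a construct of the language QBorrow and defined this property for programs.

They also gave two verification results. For general $n$-qubit programs, finitely many inputs suffice. For classical reversible circuits, it suffices to check that $|0\rangle$ and $|+\rangle$ are restored, and both checks reduce to SAT. Li, Mei, Fang and Guan [2] extended the two-state criterion to all unitary circuits, explicitly excluding measurement and feed-forward. Table 1 compares these results with ours.

| | Programs | What must be checked |
|---|---|---|
| [1, Thm. 6.1] | all | $5\cdot4^{n-1}$ inputs per qubit, for every execution |
| [1, Thm. 6.4] | classical circuits | two SAT instances per qubit |
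| [2] | unitary circuits | two operator identities per qubit |
| Theorem 5.2 | all with algebraic matrices | one input and one execution, for all qubits at once |

*Table 1: Complete criteria for safe uncomputation.*

**Difficulty in going beyond circuits.** A program with borrowing inside a loop can have infinitely many executions, so finitely many inputs do not yet give an algorithm. The two-state criterion is unsound for programs that may diverge. Moreover, the meaning of a program depends on the number of idle qubits in the machine, which the programmer may not know. We therefore ask:

> *How many tests, and how much computation, are needed to verify a dirty qubit in an arbitrary program?*

**Our approaches and contributions.** We express safety as a linear condition on the paths of a finite graph, and encode this condition in one polynomial.

- *One input.* A fixed product state decides the safety of all qubits simultaneously (Theorem 5.2). We also determine how many states of the dirty qubit must be tested: three for arbitrary programs, two for terminating programs, and one if the matrices are algebraic (Theorem 5.3).
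- *A verifier for the whole language.* Giving random weights to measurement outcomes and borrowing choices merges all executions into one state-vector computation (Theorem 6.2). For loop-free programs its exponent is conditionally optimal (Theorem 6.3).
- *SAT beyond classical circuits.* One formula handles phases, resets, feed-forward, $X$-basis measurements and borrowing (Theorem 6.4).
- *All machines at once.* Safety on machines of every size is decidable, with an exponential cutoff that cannot be avoided (Theorem 6.5).
- *Exact complexity.* The SAT fragment, loop-free programs and general programs are complete for $\mathsf{coNP}$, $\mathsf{C_=P}$ and $\mathsf{PSPACE}$, respectively (Theorem 6.6).

Section 2 recalls QBorrow, and Section 3 gives motivating examples. Section 4 introduces paths, Section 5 proves the testing criteria, and Section 6 turns them into algorithms. Sections 7 and 8 discuss limitations and related work. Proofs are collected in Section 9.

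## 2 Background on QBorrow

A *machine* is a set $Q=\{q_1,\dots,q_n\}$ of qubits. The programs of [1] are

$$
\begin{aligned}
S::={}&\mathbf{skip}\mid [p]:=|0\rangle\mid U[\bar p]\mid S_1;S_2\mid \mathbf{if}\ \mathcal M[\bar p]\ \mathbf{then}\ S_1\ \mathbf{else}\ S_2\\
&\mid \mathbf{while}\ \mathcal M[\bar p]\ \mathbf{do}\ S\ \mathbf{end}\mid \mathbf{borrow}\ a;S;\mathbf{release}\ a .
\end{aligned}
$$

Here $U$ is unitary, and $\mathcal M=\{M_T,M_F\}$ satisfies $M_T^\dagger M_T+M_F^\dagger M_F=I$. An operand is a qubit or a placeholder bound by an enclosing **borrow**. The set $\mathit{idle}(S)$ consists of the qubits of $Q$ that do not occur in $S$.

Write $\mathrm{Ad}_K(\rho)=K\rho K^\dagger$. A program denotes a set $[\![S]\!]$ of quantum operations, its *executions*. The first three statements each have one execution: $\mathrm{Ad}_I$, $\mathrm{Ad}_{|0\rangle\langle0|}+\mathrm{Ad}_{|0\rangle\langle1|}$ and $\mathrm{Ad}_U$. The others are given by

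$$
\begin{aligned}
[\![S_1;S_2]\!]&=\{\mathcal E_2\circ\mathcal E_1:\mathcal E_i\in[\![S_i]\!]\},\\
[\![\mathbf{if}\ldots]\!]&=\{\mathcal E_1\circ\mathrm{Ad}_{M_T}+\mathcal E_2\circ\mathrm{Ad}_{M_F}:\mathcal E_i\in[\![S_i]\!]\},\\
[\![\mathbf{while}\ldots]\!]&=\Big\{\textstyle\sum_{k\ge0}\mathrm{Ad}_{M_F}\circ\mathcal E_k\circ\mathrm{Ad}_{M_T}\circ\dots\circ\mathcal E_1\circ\mathrm{Ad}_{M_T}:\mathcal E_1,\mathcal E_2,\ldots\in[\![S]\!]\Big\},\\
[\![\mathbf{borrow}\ldots]\!]&=\textstyle\bigcup_{p\in\mathit{idle}(S)}[\![S[p/a]]\!].
\end{aligned}
$$

We call $S$ *runnable* if $[\![S]\!]\ne\emptyset$, and *terminating* if all its executions preserve the trace.

**Definition 2.1** ([1, Def. 5.1]). $S$ *safely uncomputes* $q$, or is *safe for* $q$, if every $\mathcal E\in[\![S]\!]$ has the form $\mathcal I_q\otimes\mathcal E'$.

A guard such as $p=0$ is a measurement in the computational basis. The measurement $\mathcal M_X$, with $M_T=|0\rangle\langle-|$ and $M_F=|0\rangle\langle+|$, measures in the $X$ basis and resets the qubit.

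A program is *algebraic* if all its matrix entries are algebraic numbers. For the algorithmic results, put $\omega=e^{i\pi/4}$ and fix a finite set of gates and measurements with entries in $\mathbb Z[\omega,\frac12]$. We assume that it contains $X,Z,H,T,\mathrm{CZ}$ and the measurements just mentioned. A *standard* program uses these primitives and multi-controlled NOT gates of any arity.

The size $|S|$ counts statements and operands, and $d$ denotes the nesting depth of **borrow**. Unless stated otherwise, the input to a verification problem lists the qubits of the machine.

## 3 Dirty Qubits beyond Unitary Circuits

Each of the following examples defeats an approach that works for circuits.

**Example 3.1 (divergence).** Let

$$B=\tfrac13\begin{pmatrix}1&1\\0&2\end{pmatrix},\qquad M_F=B,\qquad M_T=\sqrt{I-B^\dagger B}.$$

Measure $q$ with these operators and enter an endless loop on outcome $T$. The only execution is $\mathrm{Ad}_B$. Both $|0\rangle$ and $|+\rangle$ are eigenvectors of $B$, so both are restored whenever the program halts. But $|1\rangle$ is not restored, and the program is unsafe.

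**Example 3.2 (phases).** Measurement-based uncomputation [5] erases a scratch qubit $c$ and then repairs a phase:

$$[c]:=|0\rangle;\ \mathrm{Toffoli}[q,p,c];\ \mathbf{if}\ \mathcal M_X[c]\ \mathbf{then}\ \mathrm{CZ}[q,p]\ \mathbf{else}\ \mathbf{skip}.$$

This program is safe for $q$. If the CZ gate is removed, the bit $q$ is still restored and no other output bit depends on it, as the Boolean conditions of [1] require. Yet outcome $T$ now leaves the phase $(-1)^{qp}$, so the program is unsafe.

**Example 3.3 (machine size).** The terminating program $R_k$ names $q$, a flag $g$ and a counter $c_0,\dots,c_k$:

```
reset g, c_0, ..., c_k;
while c_k = 0 do
    borrow a;
        X[p]; X[p] for every named qubit p;   // no named qubit is idle
        if a = 1 then ([g] := |0>; X[g]) else X[a];
    release a;
    increment the counter                     // multi-controlled NOTs
end;
if g = 0 then X[q] else skip
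```

The loop runs $2^k$ times. It leaves $g=0$ only if every iteration finds a new unnamed qubit in state $|0\rangle$. Hence $R_k$ is safe for $q$ exactly on the machines with fewer than $2^k$ unnamed qubits.

## 4 A Path Semantics for Borrowing

For $\mathbf{borrow}\ a;S';\mathbf{release}\ a$, call $p$ *viable* if $p\in\mathit{idle}(S')$ and $S'[p/a]$ is runnable. An assignment of qubits to all the **borrow** statements of a program is *valid* if each placeholder avoids the qubits occurring in its body, and also the values of the enclosing placeholders occurring there.

To a runnable program we associate a graph $G(S)$ with an entry, an exit and operator-labelled edges. Connecting edges have label $I$.

- **skip** and $U$ are single edges. Initialization is two parallel edges, labelled $|0\rangle\langle0|$ and $|0\rangle\langle1|$.
- Sequential composition concatenates graphs.
- A conditional has edges $M_T$ and $M_F$ into its two branches, which then rejoin.
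- A loop has a head, with an edge $M_T$ into the body and an edge $M_F$ to the exit. A *back edge* labelled $I$ returns from the body to the head.
- A **borrow** places the graphs $G(S'[p/a])$ in parallel, one for each viable $p$.

The entry has no incoming edges and the exit has no outgoing edges. Deleting the back edges makes the graph acyclic. Put $L=|S|\,n^d$. The graph has $O(L)$ edges and $h\le L$ back edges. It can be built in time $L\cdot\mathrm{poly}(n,|S|)$ by expanding all choices and pruning from the inside out.

A *path* is a walk $\pi$ from the entry to the exit. Its operator $K_\pi$ is the product of its labels, with later labels on the left. A program that is not runnable has no paths.

**Lemma 4.1.**

1. Each execution equals $\sum_{\pi\in\Pi}\mathrm{Ad}_{K_\pi}$ for a set $\Pi$ of paths, and every path lies in such a set.
2. A program is runnable if and only if it has a valid assignment. The paths of a loop-free program are those obtained by choosing a valid assignment and an outcome for each measurement and initialization.

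Let $\mathcal A_q$ be the linear space of operators of the form $I_q\otimes K'$.

**Theorem 4.2.** $S$ is safe for $q$ if and only if $K_\pi\in\mathcal A_q$ for every path $\pi$.

The *uniform execution* $\bar{\mathcal E}_S$ chooses a viable qubit uniformly at random at every **borrow**. Thus

$$\bar{\mathcal E}_S=\sum_\pi w_\pi\,\mathrm{Ad}_{K_\pi},\tag{4.1}$$

where $w_\pi>0$ is the product of the probabilities of the borrowing choices along $\pi$.

## 5 Safe Uncomputation from a Single Input

For $t\in\mathbb C$, put $v(t)=|0\rangle+t|1\rangle$ and $u(t)=\langle1|-t\langle0|$. The kernel of $u(t)$ is the line spanned by $v(t)$. For $\mathbf t=(t_1,\dots,t_n)$, define

$$\Psi(\mathbf t)=v(t_1)\otimes\dots\otimes v(t_n),\qquad D_j(K;\mathbf t)=u(t_j)_{q_j}\,K\,\Psi(\mathbf t).$$

The vector $D_j(K;\mathbf t)$ vanishes exactly when $K$ returns $q_j$ in its initial state on this input.

**Lemma 5.1.** $D_j(K;\cdot)$ is the zero polynomial if and only if $K\in\mathcal A_{q_j}$. It has degree at most $2$ in $t_j$ and at most $1$ in every other variable.

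**One input for all qubits.** Choosing a point at which no such nonzero polynomial vanishes gives our main criterion.

**Theorem 5.2.** Let

$$|\psi_j\rangle=\frac{|0\rangle+e^{\,i\,3^{j-1}}|1\rangle}{\sqrt2},\qquad|\Psi_*\rangle=|\psi_1\rangle\otimes\dots\otimes|\psi_n\rangle .$$

For every algebraic program $S$ and every $j$, the program is safe for $q_j$ if and only if

$$\operatorname{Tr}\Big[\big(I-|\psi_j\rangle\langle\psi_j|_{q_j}\big)\,\bar{\mathcal E}_S\big(|\Psi_*\rangle\langle\Psi_*|\big)\Big]=0 .$$

For a program with arbitrary complex matrices, the same holds with the normalized state $\Psi(\mathbf t)$, for almost every $\mathbf t\in\mathbb C^n$.

The input does not depend on the program. It uses no entanglement and no additional qubits, and termination is not assumed.

**How many states must be restored?** Say that $S$ *restores* $|\psi\rangle$ at $q$ if every execution maps every $|\psi\rangle\langle\psi|_q\otimes\rho$ to $|\psi\rangle\langle\psi|_q\otimes\rho'$ for some possibly subnormalized $\rho'$. This is the usual requirement for a clean ancilla prepared in $|\psi\rangle$. A set of pure states is *complete* for a class of programs if restoring all of them implies safety within that class.

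**Theorem 5.3.**

1. For all programs, any three distinct states are complete, and no two are.
2. For terminating programs, any two distinct non-orthogonal states are complete, and no single state is.
3. For programs with entries in a field $F\subseteq\mathbb C$, the single state $v(t)$ is complete whenever $1,t,t^2$ are linearly independent over $F$. For example, $t=e^{i\pi/16}$ works for standard programs, and $t=e^i$ for algebraic ones.
4. For programs with nonnegative real entries, the single state $(|0\rangle+i|1\rangle)/\sqrt2$ is complete.

Part 1 replaces the five states of [1, Thm. 6.1] by the optimal three. Part 2 extends the criterion of [2] to terminating programs. Parts 3 and 4 reduce the two checks of [2] and [1, Thm. 6.2] to one, for Clifford+T circuits and classical circuits respectively.

## 6 Effective Verification of Safe Uncomputation

### 6.1 A State-Vector Algorithm

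We first bound the length of a counterexample.

**Lemma 6.1.** Let a graph with operator labels on $n$ qubits have $h$ back edges. If some path has $K_\pi\notin\mathcal A_q$, then some such path traverses back edges at most $h2^n$ times.

The verifier performs the following steps.

1. Unroll $G(S)$ into layers $0,\dots,h2^n$. Back edges lead to the next layer and are omitted from the last one. Merge all the exits. The result is acyclic.
2. Multiply each label by a power of two to obtain a matrix $A_e$ over $\mathbb Z[\omega]$.
3. Draw random integers $t_j$ for the qubits and $z_e$ for the edges, and a random prime $P$.
4. Set $y_{\mathrm{entry}}=\Psi(\mathbf t)$. In topological order, compute
$$y_w=\sum_{e:\,w'\to w}z_e\,A_e\,y_{w'}\pmod P .$$
5. Report $q_j$ as unsafe if $u(t_j)_{q_j}\,y_{\mathrm{exit}}\not\equiv0\pmod P$, and as safe otherwise.

Step 4 adds the branches of a measurement as vectors. This operation is not physical, but the independent weights prevent a violation in one branch from being cancelled by another.

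**Theorem 6.2.** On a standard program, the algorithm never reports a safe qubit as unsafe. With probability at least $2/3$, it classifies all $n$ qubits correctly. Its running time is $2^nL\cdot\mathrm{poly}(n,|S|)$ for loop-free programs and $4^nL^2\cdot\mathrm{poly}(n,|S|)$ in general.

Repetition makes the error exponentially small. The randomized strong exponential time hypothesis (SETH) [12] asserts that for every $\varepsilon>0$ there is a $k$ such that $k$-SAT on $m$ variables has no bounded-error algorithm running in time $O((2-\varepsilon)^m)$.

**Theorem 6.3.** Under randomized SETH, for no $\varepsilon>0$ can safety be decided with bounded error in time $(2-\varepsilon)^n\,\mathrm{poly}(|S|)$. This holds even for circuits of CNOT and Toffoli gates.

Thus, at bounded borrowing depth, loop-free programs have the same optimal exponent as classical circuits.

### 6.2 Reduction to Boolean Satisfiability

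Call a standard program *incoherent* if it is loop-free and each of its gates and measurement operators has two properties:

- every column has at most one nonzero entry;
- every nonzero entry is $c\,\omega^k$ for an integer $k$, where $c>0$ depends only on the operator.

This allows multi-controlled NOT gates, $Z$, $T$, CZ, resets, computational-basis measurements, $\mathcal M_X$, conditionals and borrowing. Example 3.2 is incoherent.

Introduce variables for the input bits $x$ of the qubits other than $q$, for the outcomes, and for an assignment of the placeholders. Simulate the program symbolically twice with these shared variables, starting with $q=\beta$ for $\beta=0,1$. Each copy tracks output bits $f^\beta$, a phase $\theta^\beta\in\mathbb Z_8$, and a flag $\alpha^\beta$ that says the amplitude is nonzero. Form

$$
\mathrm{valid}\wedge(\alpha^0\vee\alpha^1)\wedge\neg\Big(\alpha^0\wedge\alpha^1\wedge\neg f^0_q\wedge f^1_q\wedge(\theta^0=\theta^1)\wedge\bigwedge_{p\ne q}(f^0_p=f^1_p)\Big).\tag{6.1}
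$$

**Theorem 6.4.** An incoherent program is safe for $q$ if and only if (6.1) is unsatisfiable. The formula has an equisatisfiable CNF of size $O(|S|)$ when there is no **borrow**, and of size $\mathrm{poly}(n,|S|)$ in general.

### 6.3 Machines of Arbitrary Size

Let $Q_0$ consist of $q$ and the qubits named in $S$, and put $n_0=|Q_0|$. The other qubits of a machine are *spare*. Example 3.3 shows that safety on a small machine need not carry over to a larger one.

**Theorem 6.5.** Let $L_0=|S|(n_0+d)^d$ and $m_0=|S|\,(1+L_0\,2^{n_0+d})$.

1. There is a graph $G^\circ$ on $n_0+d$ qubits with $O(L_0)$ edges such that $S$ is safe for $q$ on every machine if and only if all path operators of $G^\circ$ lie in $\mathcal A_q$.
2. If $S$ is unsafe for $q$ on some machine, it is unsafe on every machine with at least $m_0$ spare qubits.
3. There are terminating programs with $d=1$ and size $O(n_0^2)$ that first become unsafe at $2^{n_0-3}$ spare qubits.

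Running the algorithm of Section 6.1 on $G^\circ$ therefore decides safety on all machines. It needs only $n_0+d$ simulated qubits, although the smallest unsafe machine may be exponentially larger.

### 6.4 Complexity

A $\mathsf{GapP}$ function is a difference of two $\#\mathsf P$ functions, and $\mathsf{C_=P}$ is the class of zero sets of such functions [16].

**Theorem 6.6.** For standard programs, under polynomial-time many-one reductions, deciding safety is:

1. $\mathsf{coNP}$-complete for incoherent programs;
2. $\mathsf{C_=P}$-complete for loop-free programs, and already for incoherent programs extended with preparation of $|+\rangle$;
3. $\mathsf{PSPACE}$-complete in general, both on a given machine and on all machines. Hardness holds for terminating programs with classical gates, one loop and no borrowing.

Since $\mathsf{PH}\subseteq\mathsf{BP}\cdot\mathsf{C_=P}$ [17], the inclusion $\mathsf{C_=P}\subseteq\mathsf{coNP}$ would collapse the polynomial hierarchy. Barring such a collapse, the polynomial-time reduction of Theorem 6.4 cannot be extended even to the preparation of $|+\rangle$.

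## 7 Discussions

**Exact safety.** Our results concern the exact property of Definition 2.1. The failure probability in Theorem 5.2 can be extremely small for an unsafe program. The theorem is therefore a basis for symbolic verification, rather than for sampling on noisy hardware. As in [1], safety does not imply termination.

**Cost in practice.** We have not implemented the algorithms, and we make no claim about their speed relative to the tools of [1, 2] on structured circuits. The improvements are in scope, number of tests and worst-case guarantees. We do not know whether the bound $4^n$ for loops is optimal.

## 8 Related Work

**Verification of dirty qubits.** The language and the definition of safety are from [1], and the closest later work is [2]. Liu, Zhou and Meng [22] study whether an uncomputation exists and how to synthesize it. Xu et al. [23] study the allocation of dirty ancillas. Both problems differ from verifying a given program with control flow.

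**Automata and testing.** Averaging over nondeterministic choices was used for termination by Li, Yu and Ying [6]. Lemma 6.1, the algorithm and the space bound adapt weighted-automata techniques of Tzeng [8, 9] and Kiefer et al. [10]. Weighted automata have also been applied to parameterized families of quantum circuits [24, 25], and polynomial identities to circuits with parameterized angles [26]. Burgholzer, Kueng and Wille [20] test circuit equivalence with random inputs, including product states. Theorem 5.3(2) uses the argument of Bennett, Brassard and Mermin [7] that information about non-orthogonal states cannot be gained without disturbing them.

**Measurement-based uncomputation and hardness.** The technique of Example 3.2 appears in [5] and is automated in [27]. Khattar et al. [21] test such circuits by tracking one basis state and its phase for fixed outcomes. Formula (6.1) applies this observation to a pair of symbolic runs. Theorem 6.3 uses the construction of Ben-Or and Cleve [13]. Related lower bounds are known for reversible equivalence [14], strong simulation [15] and exact identity checking [19].

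## References

1. B. Su, L. Zhou, Y. Feng, M. Ying. Borrowing dirty qubits in quantum programs. arXiv:2508.17190.
2. J. Li, J. Mei, W. Fang, J. Guan. Formal verification of quantum ancilla safety. arXiv:2608.13099.
3. A. Barenco et al. Elementary gates for quantum computation. *Phys. Rev. A* 52, 1995.
4. T. Häner, M. Roetteler, K. Svore. Factoring using $2n+2$ qubits with Toffoli based modular multiplication. *Quantum Inf. Comput.* 17, 2017.
5. C. Gidney. Halving the cost of quantum addition. *Quantum* 2, 2018.
6. Y. Li, N. Yu, M. Ying. Termination of nondeterministic quantum programs. arXiv:1201.0891.
7. C. Bennett, G. Brassard, N. D. Mermin. Quantum cryptography without Bell's theorem. *Phys. Rev. Lett.* 68, 1992.
8. W.-G. Tzeng. A polynomial-time algorithm for the equivalence of probabilistic automata. *SIAM J. Comput.* 21, 1992.
9. W.-G. Tzeng. On path equivalence of nondeterministic finite automata. *Inf. Process. Lett.* 58, 1996.
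10. S. Kiefer, A. Murawski, J. Ouaknine, B. Wachter, J. Worrell. Language equivalence for probabilistic automata. CAV 2011.
11. J. Schwartz. Fast probabilistic algorithms for verification of polynomial identities. *J. ACM* 27, 1980.
12. R. Impagliazzo, R. Paturi. On the complexity of $k$-SAT. *J. Comput. Syst. Sci.* 62, 2001.
13. M. Ben-Or, R. Cleve. Computing algebraic formulas using a constant number of registers. *SIAM J. Comput.* 21, 1992.
14. S. Jordan. Strong equivalence of reversible circuits is coNP-complete. *Quantum Inf. Comput.* 14, 2014.
15. C. Huang, M. Newman, M. Szegedy. Explicit lower bounds on strong quantum simulation. *IEEE Trans. Inf. Theory* 66, 2020.
16. S. Fenner, L. Fortnow, S. Kurtz. Gap-definable counting classes. *J. Comput. Syst. Sci.* 48, 1994.
17. S. Toda, M. Ogiwara. Counting classes are at least as hard as the polynomial-time hierarchy. *SIAM J. Comput.* 21, 1992.
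18. S. Cook. A taxonomy of problems with fast parallel algorithms. *Inf. Control* 64, 1985.
19. Y. Tanaka. Exact non-identity check is NQP-complete. *Int. J. Quantum Inf.* 8, 2010.
20. L. Burgholzer, R. Kueng, R. Wille. Random stimuli generation for the verification of quantum circuits. ASP-DAC 2021.
21. T. Khattar et al. Leveraging verifiable structure in quantum circuits to find more efficient compilations with agentic AI. arXiv:2610.23832.
22. C. Liu, L. Zhou, B. Meng. Quantum uncomputation of clean and dirty ancilla qubits. arXiv:2608.09578.
23. X. Xu, C. Liu, B. Meng, Z. Shen, L. Zhou. Bona: Automatic management of dirty ancilla borrowing in quantum circuits. arXiv:2608.08765.
24. P. A. Abdulla et al. Parameterized verification of quantum circuits. arXiv:2511.19897.
25. P. Chuklanov. Parameterized equivalence checking of quantum circuit generators via weighted automata. arXiv:2611.12049.
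26. N. J. Ross, S. Wesley. Cutoff theorems for the equivalence of parameterized quantum circuits. arXiv:2506.20985.
27. S. Yang, C. Yuan. MBUndo: Sound, automatic, and efficient measurement-based uncomputation for quantum circuits. arXiv:2611.02345.

## 9 Deferred Proofs

### 9.1 Proof of Lemma 4.1

We use induction on program length, which substitution preserves. A sequence, conditional or loop is runnable exactly when all its immediate substatements are.

*Part 1.* For a primitive statement, let $\Pi$ contain all its paths. For compound statements, combine the path sets of the chosen sub-executions as follows:

- for a sequence, take all concatenations;
- for a conditional, take the disjoint union over the two branches;
- for a loop with executions $\mathcal E_1,\mathcal E_2,\dots$, take all paths whose $i$-th iteration belongs to the set for $\mathcal E_i$;
- for a **borrow**, take the set for the selected copy of the body.

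Expanding the semantic equations gives the required sum. All terms are completely positive, so the series may be rearranged.

Conversely, decompose a given path into paths of substatements. By induction, choose an execution containing each of them, separately for each loop iteration. For untaken branches and later iterations, choose arbitrary executions, which exist by runnability. The resulting set $\Pi$ contains the given path.

*Part 2.* For a sequence, conditional or loop, a valid assignment is a tuple of valid assignments of the substatements. For $\mathbf{borrow}\ a;S';\mathbf{release}\ a$, it is a qubit $p\in\mathit{idle}(S')$ together with a valid assignment of $S'[p/a]$. These recursions match those for runnability and viability. Without loops, a path visits each statement at most once, so the description of paths follows by the same induction. ∎

### 9.2 Proof of Theorem 4.2

If all $K_\pi$ lie in $\mathcal A_q$, Lemma 4.1 shows that every execution has the form $\mathcal I_q\otimes\mathcal E'$.

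Conversely, let $S$ be safe and let $\pi$ be a path. By Lemma 4.1, $K_\pi$ belongs to a Kraus family of some execution $\mathcal I_q\otimes\mathcal E'$. This execution also has a Kraus family contained in $\mathcal A_q$. All Kraus families of a map have the same span, because their vectorizations span the support of its Choi matrix. Hence $K_\pi\in\mathcal A_q$. ∎

### 9.3 Proof of Lemma 5.1

Put $q=q_j$ and write $K=\sum_{a,b}|a\rangle\langle b|_q\otimes K_{ab}$. Then

$$u(t)_q\,K\,v(t)_q=K_{10}+t\,(K_{11}-K_{00})-t^2K_{01}.\tag{9.1}$$

The remaining factors of $\Psi(\mathbf t)$ equal $\sum_x\mathbf t^x|x\rangle$, where the $\mathbf t^x$ are distinct multilinear monomials in the other variables. So the coefficients of $D_j$ are exactly the columns of $K_{10}$, $K_{11}-K_{00}$ and $-K_{01}$. They all vanish if and only if $K=I_q\otimes K_{00}$. ∎

### 9.4 Proof of Theorem 5.2

The projector orthogonal to $v(t)$ is $u(t)^\dagger u(t)/(1+|t|^2)$. By (4.1), the trace in the theorem is therefore a positive multiple of

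$$\sum_\pi w_\pi\,\|D_j(K_\pi;\mathbf t)\|^2 .$$

It is zero exactly when $D_j(K_\pi;\mathbf t)=0$ for every path. If $S$ is safe for $q_j$, this holds for all $\mathbf t$.

Otherwise, Theorem 4.2 and Lemma 5.1 give a path for which some coordinate of $D_j(K_\pi;\cdot)$ is a nonzero polynomial. Its zero set has measure zero. A union over the $n$ qubits proves the statement for almost every $\mathbf t$.

For an algebraic program, this polynomial has algebraic coefficients. Substitute $t_l=\tau^{3^{l-1}}$. All exponents lie in $\{0,1,2\}$, so uniqueness of ternary expansions sends distinct monomials to distinct powers of $\tau$. The result is a nonzero polynomial in $\tau$ with algebraic coefficients. By the Hermite–Lindemann theorem, $e^i$ is transcendental, so the polynomial does not vanish at $\tau=e^i$. ∎

### 9.5 Proof of Theorem 5.3

By Lemma 4.1 and positivity, $S$ restores $v(t)$ exactly when (9.1) vanishes for every $K=K_\pi$.

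*Part 1.* Change the basis of $q$ so that none of the three states is $|1\rangle$. This preserves $\mathcal A_q$. The quadratic (9.1) then has three distinct roots, so its coefficients vanish.

Given only two distinct states, choose a matrix $B$ having them as eigenvectors, with distinct nonzero eigenvalues and $\|B\|\le1$. The program of Example 3.1 with this $B$ restores both states and is unsafe.

*Part 2.* Fix an execution with path set $\Pi$, and let $\psi,\varphi$ be the two unit vectors. Restoration gives operators $A_\pi,B_\pi$ such that

$$K_\pi(\psi\otimes x)=\psi\otimes A_\pi x,\qquad K_\pi(\varphi\otimes x)=\varphi\otimes B_\pi x .$$

Take matrix elements of $\sum_\pi K_\pi^\dagger K_\pi=I$ between $\psi$ and $\varphi$. Since $\langle\psi|\varphi\rangle\neq0$, we obtain

$$\sum_\pi A_\pi^\dagger A_\pi=\sum_\pi B_\pi^\dagger B_\pi=\sum_\pi A_\pi^\dagger B_\pi=I .$$

Hence $\sum_\pi(A_\pi-B_\pi)^\dagger(A_\pi-B_\pi)=0$, and $A_\pi=B_\pi$. The two states span the space of $q$, so $K_\pi=I_q\otimes A_\pi$.

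No single state $\psi$ is complete, because the gate $2|\psi\rangle\langle\psi|-I$ restores it and is unsafe.

*Part 3.* The three coefficients in (9.1) have entries in $F$, so linear independence forces them to vanish. The number $e^{i\pi/16}$ has degree $4$ over $\mathbb Q(\omega)$, and $e^i$ is transcendental.

*Part 4.* At $t=i$, the real and imaginary parts of (9.1) give $K_{10}+K_{01}=0$ and $K_{11}=K_{00}$. Nonnegativity gives $K_{10}=K_{01}=0$. ∎

### 9.6 Proof of Lemma 6.1

Let $q=q_j$. Choose a violating path $\pi$ and, by Lemma 5.1, a point $\mathbf t$ with $D_j(K_\pi;\mathbf t)\ne0$. We may assume that $\pi$ uses a back edge.

For a walk $\sigma$ from the entry that ends with the back edge $b$, put

$$[\sigma]=|b\rangle\otimes K_\sigma\Psi(\mathbf t)\in\mathbb C^h\otimes\mathbb C^{2^n}.$$

Let $W_k$ be the span of the vectors $[\sigma]$ for which $\sigma$ traverses at most $k$ back edges. In particular $W_0=0$.

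Consider the maps $T=|b'\rangle\langle b|\otimes K_\gamma$, where $\gamma$ starts at the target of $b$ and its only back edge is its last edge $b'$. Then

$$W_{k+1}=W_1+\sum_T T\,W_k .$$

So the increasing chain $(W_k)$ is constant as soon as two consecutive terms agree. By dimension, $W_{h2^n}$ contains every $[\sigma]$.

Split $\pi=\sigma\gamma$ immediately after its last back edge $b$. The linear map $\langle b|\otimes u(t_j)_qK_\gamma$ is nonzero on $[\sigma]$. It is therefore nonzero on some generator $[\sigma']$ of $W_{h2^n}$, and $\sigma'$ must end with $b$. The path $\sigma'\gamma$ has the required length and satisfies $D_j(K_{\sigma'\gamma};\mathbf t)\ne0$. ∎

### 9.7 Proof of Theorem 6.2

A program that is not runnable is safe, and this is detected while building the graph. Otherwise, let $N=O(L(1+h2^n))$ be the number of edges after unrolling. Before reduction modulo $P$,

$$u(t_j)_{q_j}\,y_{\mathrm{exit}}=\sum_\pi c_\pi\Big(\prod_{e\in\pi}z_e\Big)D_j(K_\pi;\mathbf t).\tag{9.2}$$

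The sum ranges over paths of the unrolled graph, and $c_\pi>0$ comes from scaling.

In an acyclic graph, distinct paths have distinct edge sets and hence distinct monomials in the $z_e$. By Theorem 4.2 and Lemmas 5.1 and 6.1, the polynomial (9.2) is zero exactly when $S$ is safe for $q_j$. In particular, a safe qubit is never reported as unsafe.

The degree of (9.2) is at most $N+n+1$. Draw all variables uniformly from $\{1,\dots,R\}$, where $R$ is the least power of two that is at least $8n(N+n+1)$. By the Schwartz–Zippel lemma [11], a nonzero polynomial of this degree vanishes at the chosen point with probability at most $1/(8n)$.

Represent elements of $\mathbb Z[\omega]$ by four integer coordinates. Each $A_e$ increases the largest absolute coordinate by at most a constant factor $C\ge1$. There are at most $2^N$ paths, each with at most $N$ edges. So the coordinates of (9.2) are bounded by

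$$2^N(CR)^N\cdot2R^{n+1}\le2^{B},\qquad B=O((N+n)\log R).$$

A nonzero coordinate has at most $B$ prime divisors. Choose $P$ uniformly among the primes below a bound that is polynomial in $nB$ and admits at least $8nB$ primes. The coordinate then vanishes modulo $P$ with probability at most $1/(8n)$.

A union bound over the qubits gives error at most $1/4$. Rejection sampling finds $P$ in polynomial time except with probability $1/12$, in which case we report every qubit as safe. The total error is at most $1/3$.

Finally, $\log P$ and $\log R$ are polynomial in $n$ and $|S|$, so each edge costs $2^n\,\mathrm{poly}(n,|S|)$ bit operations. We have $N=O(L)$ without loops and $N=O(L^22^n)$ in general. ∎

### 9.8 Proof of Theorem 6.3

Let $\phi$ be a formula in variables $x_1,\dots,x_m$, and add three qubits $r_1,r_2,r_3$. Following [13], we build for $i\ne j$ a circuit $C_{ij}(\phi)$ whose only effect is $r_i\leftarrow r_i\oplus\phi(x)\,r_j$:

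- for a variable $x_s$, use $\mathrm{Toffoli}[x_s,r_j,r_i]$;
- for $\neg\phi$, use $C_{ij}(\phi);\mathrm{CNOT}[r_j,r_i]$;
- for $\phi\wedge\chi$, let $l$ be the third index and use $C_{il}(\phi);C_{lj}(\chi);C_{il}(\phi);C_{lj}(\chi)$.

In the last case $r_l$ is restored, and $r_i$ changes by $\phi r_l\oplus\phi(r_l\oplus\chi r_j)=\phi\chi r_j$.

A $k$-CNF with $M$ clauses has a balanced formula with at most $\lceil\log_2M\rceil+\lceil\log_2k\rceil$ levels of conjunctions. Its circuit has size $O(M^2k^2)$.

If $\phi$ is unsatisfiable, $C_{12}(\phi)$ is the identity. Otherwise the output of $r_1$ depends on $r_2$ for some $x$, so the circuit is unsafe for $r_2$. Since $n=m+3$, a faster verifier would contradict randomized SETH. ∎

### 9.9 Proof of Theorem 6.4

By Lemma 4.1, the valid assignments and outcome vectors describe exactly the paths. Each label sends a basis vector to zero or to a multiple of a basis vector. Induction along a path therefore gives

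$$K_\pi|\beta,x\rangle=\alpha^\beta\,c_\pi\,\omega^{\theta^\beta}|f^\beta\rangle,$$

where $c_\pi>0$ depends on neither $\beta$ nor $x$.

Now $K_\pi\in\mathcal A_q$ if and only if, for each $x$, there is a vector $y_x$ with $K_\pi|\beta,x\rangle=|\beta\rangle\otimes y_x$ for both values of $\beta$. This holds precisely when both outputs vanish, or both survive with $q$ restored and with equal phases and remaining bits. Formula (6.1) asserts that this fails for some path and some $x$. Theorem 4.2 gives the equivalence.

For the size bound, give each statement an activity bit determined by the outcomes of the enclosing conditionals, and condition its updates on this bit. A fixed primitive needs $O(1)$ Boolean gates, and a multi-controlled NOT needs a number linear in its arity. Without borrowing, only $q$ and the named qubits need to be tracked. With borrowing, one-hot selectors add $O(n)$ gates per operand, and validity is a polynomial-size list of disequalities. The Tseitin transformation gives the CNF. ∎

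### 9.10 Proof of Theorem 6.5

*Construction.* Add qubits $s_1,\dots,s_d$ to $Q_0$. Build $G^\circ$ in the same way as $G(S)$, except that a **borrow** nested inside $j-1$ others has the following options:

- *Reuse:* choose a qubit that belongs to $Q_0$ or is the value of an enclosing placeholder, and that does not occur in the substituted body.
- *Fresh:* choose $s_j$. Enter the body through two parallel edges $|x\rangle\langle0|_{s_j}$, and leave through two parallel edges $|0\rangle\langle y|_{s_j}$, where $x,y\in\{0,1\}$.

Each **borrow** has at most $n_0+d$ options. So $G^\circ$ has $O(L_0)$ edges and at most $L_0$ back edges.

A *plan* $\kappa$ is a path of $G^\circ$ with the bits $x,y$ forgotten. If it has $f$ fresh borrows, any $\mathbf x,\mathbf y\in\{0,1\}^f$ complete it to a path. The operator of that path is

$$B_\kappa(\mathbf x,\mathbf y)\otimes J_\kappa .$$

Here $J_\kappa\ne0$ projects onto $|0\rangle$ each $s_j$ that is used. The operator $B_\kappa(\mathbf x,\mathbf y)$ acts on $Q_0$. It is obtained by supplying $|x_i\rangle$ at the $i$-th fresh borrow and applying $\langle y_i|$ at its release.

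*If all path operators of $G^\circ$ lie in $\mathcal A_q$, then $S$ is safe on every machine.* Let $\pi$ be a path on any machine. Call a borrow along $\pi$ fresh if it selects a spare qubit that is not the value of an enclosing placeholder. For the duration of each such borrow, rename its qubit to $s_j$, where $j$ is the nesting level. The renaming is injective on the qubits held at any moment. It therefore preserves idleness and yields a plan $\kappa$.

The fresh borrows of any one spare qubit have disjoint lifetimes, and nothing acts on it outside them. Insert $|0\rangle\langle0|+|1\rangle\langle1|$ on its wire between consecutive lifetimes. This shows that every matrix element of $K_\pi$ between basis states of the spare qubits is a sum of operators $B_\kappa(\mathbf x,\mathbf y)$. These all lie in $\mathcal A_q$, and hence so does $K_\pi$.

*Otherwise, $S$ is unsafe on every machine with at least $m_0$ spare qubits.* By Lemma 6.1, some violating path of $G^\circ$ traverses at most $L_02^{n_0+d}$ back edges. A stretch without back edges enters each **borrow** statement at most once. So the path has $f\le m_0$ fresh borrows.

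Assign a different spare qubit to each of them. Since $m_0\ge d$, every inner **borrow** can select a spare qubit that no enclosing placeholder holds. Thus all idle choices are viable, and we obtain a path $\pi$ on this machine.

The violating operator $B_\kappa(\mathbf x,\mathbf y)$ is the matrix element of $K_\pi$ with the selected spare qubits going from $\mathbf x$ to $\mathbf y$, and the others from $0$ to $0$. Hence $K_\pi\notin\mathcal A_q$. The two implications prove parts 1 and 2.

*Part 3.* The program $R_k$ has $n_0=k+3$ and size $O(k^2)$. A path that avoids the final $X[q]$ lies in $\mathcal A_q$.

A path through that gate has a nonzero operator only if all $2^k$ iterations observe $a=0$. Each such iteration leaves its spare qubit in $|1\rangle$, and no statement changes it back. So $2^k$ distinct spare qubits are necessary. If they are available, choosing a new one in each iteration gives $K_\pi=X_q\otimes K'$ with $K'\ne0$. ∎

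### 9.11 Proof of Theorem 6.6

*Part 1.* Membership follows from Theorem 6.4, and hardness from the construction in Section 9.8.

*Part 2, membership.* Scale the labels into $\mathbb Z[\omega]$. For a fixed assignment and outcome vector, an entry of $K_\pi$ is a sum, over sequences of intermediate basis states, of products of polynomially many label entries. Each product is computable in polynomial time.

The class $\mathsf{GapP}$ is closed under subtraction, products and exponential sums [16]. So the four integer coordinates of every entry of $K_{10}$, $K_{01}$ and $K_{11}-K_{00}$ are $\mathsf{GapP}$ functions. Sum their squares over all entries, valid assignments and outcome vectors. The result is a $\mathsf{GapP}$ function that vanishes exactly when $S$ is safe.

*Part 2, hardness.* Given a Boolean circuit $g$ with $k$ inputs, deciding whether $\Delta=\sum_x(-1)^{g(x)}$ is zero is $\mathsf{C_=P}$-complete. Construct the following program.

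1. Prepare $k$ qubits in $|+\rangle$ and reset the scratch qubits.
2. Compute $g$ reversibly, apply $Z$ to the result, and uncompute.
3. Measure the $k$ qubits with $\mathcal M_X$ in nested conditionals, and apply $X[q]$ only if all outcomes are $+$.

The paths through $X[q]$ have operators $2^{-k}\Delta\,X_q\otimes K'$ with $K'\ne0$. The other paths do not touch $q$. So the program is safe exactly when $\Delta=0$.

*Part 3, membership.* Use $G(S)$ for a given machine and $G^\circ$ for all machines. Let $m$ be the number of qubits of the graph.

A vertex is specified by a program position and the values of the placeholders in scope, so there are $V=2^{\mathrm{poly}}$ vertex names. Runnability and viability are in $\mathsf{NP}$ by Lemma 4.1. Thus edges and label entries are computable in polynomial space, and non-runnable programs can be accepted at once.

By Lemma 6.1, a violating path, if one exists, can be taken to have at most $\ell=(1+V2^m)V$ edges. With the scaled labels, form

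$$M=\sum_{e:\,w'\to w}|w\rangle\langle w'|\otimes A_e\otimes\overline{A_e}.$$

The (exit, entry) block of $(I+M)^\ell$ equals $\sum_{|\pi|\le\ell}\lambda_\pi\,K_\pi\otimes\overline{K_\pi}$, with all $\lambda_\pi>0$. A fixed signed sum of its entries is therefore

$$\sum_{|\pi|\le\ell}\lambda_\pi\Big(\|(K_\pi)_{10}\|_F^2+\|(K_\pi)_{01}\|_F^2+\|(K_\pi)_{11}-(K_\pi)_{00}\|_F^2\Big),$$

where $\|\cdot\|_F$ is the Frobenius norm. This quantity vanishes exactly when $S$ is safe.

Replace $\omega$ by its $4\times4$ integer companion matrix. Integer matrix powering with a unary exponent is in uniform $\mathsf{NC}^2$, and hence in space $O(\log^2)$ of the input length [18]. Here the input has length $2^{\mathrm{poly}}$, and its bits can be recomputed in polynomial space. So the whole test takes polynomial space.

*Part 3, hardness.* Given a circuit $C:\{0,1\}^k\to\{0,1\}^k$, it is $\mathsf{PSPACE}$-hard to decide whether the first bit of $C^{2^k}(0^k)$ is zero. To see this, let $C$ be the step function of a polynomial-space machine, with initial configuration $0^k$ and absorbing halting configurations.

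The program resets a register $z$ and a counter, and then runs one loop $2^k$ times. Each iteration resets scratch qubits, computes $C(z)$ into them, resets $z$, copies the result into $z$, and increments the counter. After the loop, the program applies $\mathrm{CNOT}[z_1,q]$.

Before this last gate, every path operator is $I_q\otimes K'$, where the range of $K'$ lies in the subspace $z=C^{2^k}(0^k)$. At least one such operator is nonzero. So the program is safe exactly when the first bit is zero. It contains no **borrow**, so the answer is the same on every machine. ∎
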